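\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}
\title{On the defect of the integral Hodge conjecture for Chow-trivial threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Every finite abelian group is the defect of the integral Hodge conjecture on some smooth projective threefold, defined over a number field, whose total Chow group has finite rank. This answers a question of Diaz, whose counterexamples have dimension at least four. We also give three-dimensional counterexamples with Chow group of finite rank that are defined over $\Q$, others that are simply connected, and others for which the failure persists modulo torsion.
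\end{abstract}

\section{Introduction}
\noindent For a smooth projective complex variety $V$, let $H^{2c}_{\alg}(V)\subset H^{2c}(V,\Z)$ be the group of algebraic classes, and let $Z^{2c}(V)$ be the group of integral Hodge classes modulo $H^{2c}_{\alg}(V)$. This {\em defect} of the integral Hodge conjecture is zero for $c=0,1,\dim V$. It is nonzero in the examples of Atiyah--Hirzebruch \cite{AH} and Koll\'ar \cite{Ko}, and in many later ones. On threefolds, the first non-algebraic torsion classes were found by Benoist--Ottem \cite{BO}, and the first counterexample known to have $CH_0\cong\Z$ by Ottem--Suzuki \cite{OS}.

Following Diaz \cite{D2}, call $V$ {\em Chow-trivial} if $CH^*(V)_\Q$ is finite-dimensional. Diaz proved that in each dimension $d\geq4$ some Chow-trivial variety defined over a number field has a non-algebraic class of order $2$ in $H^4$. His basic example is a product of two Enriques surfaces, and he left the case $d=3$ as an open question. Sato--Yamazaki \cite{SY} later showed that $Z^4(S\times S)$ has order $\ell$ if $S$ is a Chow-trivial surface and $H^1(S,\Q/\Z)$ has prime order $\ell$. These examples are again fourfolds. We settle the three-dimensional case and determine which groups occur. The defect of a Chow-trivial variety is finite, and this turns out to be the only restriction:

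\begin{Thm}\label{main}
Let $A$ be a finite abelian group and let $d\geq3$. There is a smooth projective Chow-trivial variety $V$ of dimension $d$, defined over a number field, such that for every $c$ with $2\leq c\leq d-1$ one has
\[ H^{2c}(V,\Z)=H^{2c}_{\alg}(V)\oplus A_c \quad\text{with } A_c\cong A. \]
In particular, $Z^{2c}(V)\cong A$.
\end{Thm}

\noindent The ranges of $d$ and $c$ cannot be enlarged. By \cite[Th\'eor\`eme 3.9]{CTV}, which identifies $Z^4(V)$ with $H^3_{nr}(V,\Q/\Z)$ when $CH_0(V)$ is supported on a surface, every finite abelian group is also the third unramified cohomology group of a Chow-trivial threefold. If we ask only for a lower bound on the defect, we can impose other conditions:

\begin{Thm}\label{var}
Let $A$ be a finite abelian group, $n\geq1$ and $d\geq3$. For each of the following statements, there is a smooth projective Chow-trivial variety $V$ of dimension $d$, defined over a number field, that satisfies it for all $2\leq c\leq d-1$.
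\begin{enumerate}[label=(\alph*)]
\item\label{Q} $V$ is defined over $\Q$, and $H^{2c}(V,\Z)$ has a subgroup isomorphic to $A$ that contains no nonzero algebraic class.
\item\label{sc} $V$ is simply connected, and the image of the torsion of $H^{2c}(V,\Z)$ in $Z^{2c}(V)$ contains a copy of $A$. If $A$ has exponent at most $6$, then $V$ is moreover defined over $\Q$.
\item\label{nt} The quotient of $H^{2c}(V,\Z)$ by the sum of $H^{2c}_{\alg}(V)$ and the torsion subgroup has an element of order $n$.
\end{enumerate}
\end{Thm}

\noindent We only need to treat $d=3$. Indeed, if $X$ is a threefold and $2\leq c\leq d-1$, then $H^{2c}(X\times\PP^{d-3},\Z)$ is, compatibly with algebraic classes, the direct sum of one copy of $H^4(X,\Z)$ and some of the groups $H^0,H^2,H^6$ of $X$. The latter are algebraic when $X$ is Chow-trivial.

Each of our threefolds is the resolved quotient of a threefold $Y$ by an involution. The involution removes the infinite-dimensional part of $CH^*(Y)_\Q$, and the non-algebraic classes are carried by multiple fibers of a map $Y\to\PP^1$. To see that they are not algebraic we use a degeneration to nodal curves. This idea is due to Gabber \cite{G}, Benoist--Ottem \cite{BO} and Colliot-Th\'el\`ene \cite{CT}. As in \cite{T} and \cite{D2}, we degenerate in mixed characteristic in order to reach number fields. A multiple fiber already plays a role in \cite{D2}, and quotients by an involution are used in \cite{D1}. The parity invariant of Lemma \ref{kummer} is of the kind considered by Ottem--Suzuki \cite{OS,OS2}. Part \ref{nt} should be compared with the failures modulo torsion in \cite{OS}, \cite{D1} and \cite{Al}.

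We do not know whether Theorem \ref{main} holds for all $A$ with $V$ defined over $\Q$, or with $V$ simply connected. The last section comments on this.

\section{Chow-trivial varieties}
Varieties are complex unless another base is named. Homology has integer coefficients, Tate twists are omitted, and on a smooth projective threefold we identify $H^4$ with $H_2$. If $V$ is Chow-trivial, then $H^{2c}(V,\Q)$ is spanned by algebraic classes (see \cite[Theorem 2.1]{D2}). Hence $Z^{2c}(V)=H^{2c}(V,\Z)/H^{2c}_{\alg}(V)$, and this group is finite. For a finite group $G$ acting on a projective variety $W$, we have $CH_*(W/G)_\Q=CH_*(W)^G_\Q$ by \cite[Example 1.7.6]{F}.

\begin{Lem}\label{transl}
Let $W$ be smooth and projective, and let $a$ be a torsion point of an elliptic curve $E$. Then translation by $a$ acts trivially on $CH^*(W\times E)_\Q$.
\end{Lem}
\begin{proof}
The difference between the graph of the translation and the diagonal is the pullback of the torsion class $[a]-[0]$ under the subtraction map $E\times E\to E$.
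\end{proof}

\begin{Lem}\label{quot}
Let $\sigma$ be an involution of a smooth projective threefold $Y$. Suppose that its fixed locus consists of points and rational curves, and that $CH^*(Y)_\Q^\sigma$ is finite-dimensional. Let $b:\tilde Y\to Y$ be the blow-up of the fixed locus and $\pi:\tilde Y\to X:=\tilde Y/\sigma$ the quotient. Put
\[ \lambda=\pi_*b^*:H_2(Y)\to H_2(X). \]
Then $X$ is smooth, projective and Chow-trivial. If $\lambda(z)$ is algebraic (resp.\ algebraic modulo torsion), then so is $z+\sigma_*z$.
\end{Lem}
\begin{proof}
The fixed locus of $\sigma$ on $\tilde Y$ is the exceptional divisor, so $X$ is smooth. The kernel of $b_*$ on $CH^*(\tilde Y)_\Q$ is finite-dimensional by the blow-up formula. Hence so is $CH^*(X)_\Q=CH^*(\tilde Y)^\sigma_\Q$. Finally, $b_*\pi^*$ preserves algebraic classes and $b_*\pi^*\lambda=1+\sigma_*$.
\end{proof}

\section{Specialization}
\begin{Not}\label{R}
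Given an integer $N$ and a prime $p\nmid 2N$, let $R$ be the ring of Witt vectors of $\kappa=\overline{\F}_p$. We fix an isomorphism of $\C$ with an algebraic closure of the fraction field of $R$. An $R$-scheme $\mathcal Y$ then has a special fiber $\mathcal Y_\kappa$ and a complex fiber $\mathcal Y_\C$. For $p$ large, any given finite collection of projective varieties and morphisms over $\overline\Q$ spreads out to $R$.
\end{Not}

\noindent Cohomology of schemes is \'etale cohomology, which over $\C$ we identify with singular cohomology. For $\mathcal Y$ projective over $R$, proper base change gives $H^i(\mathcal Y,\Z/N)=H^i(\mathcal Y_\kappa,\Z/N)$ \cite[VI.2.7]{Mi}.

\begin{Lem}\label{spec}
Let $\mathcal Y$ be a projective $R$-scheme.
\begin{enumerate}[label=(\alph*)]
\item\label{null} Suppose that $\theta\in H^2(\mathcal Y,\Z/N)$ pulls back to zero on every smooth projective curve mapping to $\mathcal Y_\kappa$. Then, for any morphism $Y\to\mathcal Y_\C$ from a smooth projective variety, the pullback of $\theta$ vanishes on the algebraic classes in $H_2(Y)$.
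\item\label{inj} If $\mathcal Y$ is flat and $\mathcal Y_\kappa$ is reduced and connected, then $H^1(\mathcal Y,\Z/N)\to H^1(\mathcal Y_\C,\Z/N)$ is injective.
\end{enumerate}
\end{Lem}
\begin{proof}
For \ref{null}, let $C\to\mathcal Y_\C$ be a morphism from a smooth projective curve. After a finite extension of $R$, it is defined over the fraction field. Let $\mathcal C$ be the closure of its graph in some $\PP^l_R\times_R\mathcal Y$. As $\mathcal C_\kappa$ has dimension one, $H^2(\mathcal C,\Z/N)=H^2(\mathcal C_\kappa,\Z/N)$ is the direct sum of the groups $H^2$ of the normalized components of $\mathcal C_\kappa$. So $\theta$ vanishes on $\mathcal C$, and hence on $C$.

Part \ref{inj} follows from the surjectivity of the specialization map of fundamental groups under these hypotheses \cite[X.2.4]{SGA}.
\end{proof}

\section{Proof of Theorem \ref{main}}
We state the construction in a form that will also give Theorem \ref{var}\ref{nt}.

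\begin{Cons}\label{cons}
Fix an integer $N\geq2$, an even integer $m\geq2$, divisors $n_1,\dots,n_k\geq2$ of $N$, and integers $b_j$ with $m\mid n_jb_j$. Let $E_0=\C/\langle\epsilon,\omega\rangle$ be an elliptic curve defined over $\overline\Q$, to be chosen in Lemma \ref{van}. Put
\[ E=\C/\langle N\epsilon,\omega\rangle,\qquad E'=\C/\langle\epsilon,m\omega\rangle,\qquad J=E\times E',\qquad \epsilon_j=(N/n_j)\epsilon. \]
Let $\Gamma$ be the finite group of automorphisms of $J$ generated by
\begin{align*}
s(z,z')&=(-z,\ z'+m\omega/2),\\
r(z,z')&=(z+\epsilon/2,\ -z'),\\
h_j(z,z')&=(z+\epsilon_j,\ z'+b_j\omega)\qquad(1\leq j\leq k).
\end{align*}
The groups $\langle s\rangle$, $\langle r\rangle$, $\langle h_j\rangle$ have orders $2$, $2N$, $n_j$ and act freely on $J$. The element $\iota=(srh_1\cdots h_k)^{-1}$ has linear part $-1$, so it is an involution with $16$ fixed points.

By Riemann's existence theorem, there is a connected $\Gamma$-cover $D\to\PP^1$ of smooth projective curves over $\overline\Q$ with $k+3$ branch points $q_g$, indexed by $g\in\{s,r,h_1,\dots,h_k,\iota\}$, and with local monodromy $g$ at $q_g$. Fix a point $d_g\in D$ over $q_g$ with stabilizer $\langle g\rangle$. As an abstract group with generators, $\Gamma$ does not depend on $(\epsilon,\omega)$, so we may choose $D$ before $E_0$.

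Let $\Gamma'\subset\Gamma$ be the subgroup of index $2$ that acts on $E'$ by translations. Its elements have the form
\begin{equation}\label{form}
(z,z')\mapsto(\pm z+i\epsilon,\ z'+i'\omega),\qquad i,i'\in\Z.
\end{equation}
The only nontrivial elements of $\Gamma$ with a fixed point on $D\times J$ are the conjugates of $\iota$, and these are not in $\Gamma'$. Thus
\[ Y=(D\times J)/\Gamma' \]
is a smooth projective threefold, and $\Gamma/\Gamma'$ acts on it by an involution $\sigma$ with $16$ fixed points. Let $X=\tilde Y/\sigma$ as in Lemma \ref{quot}; it is defined over a number field. By (\ref{form}), the coordinate $z'$ defines a morphism $f:Y\to E_0$, and $f\circ\sigma=-f$.
\end{Cons}

\begin{Lem}
$X$ is Chow-trivial.
\end{Lem}
\begin{proof}
We have $CH^*(Y)^\sigma_\Q=CH^*(D\times J)^\Gamma_\Q$. By Lemma \ref{transl}, this group is unchanged if we let $\Gamma$ act on $J$ through its linear parts $(\pm1,\pm1)$. The subgroup $\Gamma_0$ of translations then acts on $D$ alone. The curve $D/\Gamma_0$ is a $(\Z/2)^2$-cover of $\PP^1$ with three branch points, so it is $\PP^1$. Automorphisms of $\PP^1$ act trivially on $CH^*(\PP^1\times J)$. The invariants are therefore
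\[ CH^*\bigl(\PP^1\times(E/{\pm1})\times(E'/{\pm1})\bigr)_\Q=CH^*\bigl((\PP^1)^3\bigr)_\Q, \]
and Lemma \ref{quot} applies.
\end{proof}

\begin{Def}
An {\em admissible cover} is a $\Gamma'$-equivariant \'etale $\Z/N$-torsor $D^+\to D$ such that every $\Gamma$-conjugate of $s$ acts trivially on the fibers over its fixed points. Its {\em class} is the element $\alpha\in H^1(Y,\Z/N)$ given by the torsor $(D^+\times J)/\Gamma'\to Y$.
\end{Def}

\begin{Lem}\label{van}
Given finitely many admissible covers, one can choose $E_0$, $\epsilon$ and $\omega$ so that the following holds. Define $\xi\in H^1(E_0,\Z/N)$ by $\xi(\epsilon)=1$ and $\xi(\omega)=0$. Then, for the class $\alpha$ of each of the given covers, $\alpha\cup f^*\xi$ vanishes on the algebraic classes in $H_2(Y)$.
\end{Lem}
\begin{proof}
Take $p$ so large that each given $D^+$ spreads out to a projective $R$-scheme $\mathcal D^+$ with an action of $\Gamma'\times\Z/N$, and that every element without fixed points on $D^+$ has none on $\mathcal D^+$. Let $\mathcal E_0\subset\PP^2_R$ be the cubic
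\[ y^2=x^2(x+1)+p, \]
and let $E_0$ be its complex fiber. The special fiber is a nodal cubic, so $H^1(\mathcal E_0,\Z/N)\cong\Z/N$. Let $\xi$ be a generator. By Lemma \ref{spec}\ref{inj} it has order $N$ on $E_0$, so the period lattice has a basis with $\xi(\epsilon)=1$ and $\xi(\omega)=0$.

The torsor $\mathcal E\to\mathcal E_0$ of class $\xi$ has complex fiber $E$, and its deck transformations are the translations by multiples of $\epsilon$. The involution $y\mapsto-y$ preserves $\langle\xi\rangle$, so it lifts to $\mathcal E$. By (\ref{form}), the action of $\Gamma'$ on $E$ therefore extends to $\mathcal E$.

We claim that $\Z/N$ acts freely on $(\mathcal D^+\times_R\mathcal E)/\Gamma'$. If not, some $(\gamma,i)\in\Gamma'\times\Z/N$ with $i\neq0$ fixes a geometric point of $\mathcal D^+\times_R\mathcal E$. By the choice of $p$, it fixes a point of $D^+$. Then $\gamma\neq1$ fixes a point of $D$, and by admissibility $\gamma$ is not conjugate to $s$. So $\gamma$ is conjugate in $\Gamma$ to a nontrivial power of $r^2$ or of some $h_j$. Such an element acts on $\mathcal E$ as a nontrivial deck transformation and has no fixed point there. This proves the claim.

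We obtain an \'etale $\Z/N$-torsor over the projective $R$-scheme
\[ \mathcal S=(\mathcal D^+\times_R\mathcal E)/(\Gamma'\times\Z/N). \]
Its class $\alpha_{\mathcal S}$ pulls back to $\alpha$ under the natural map $Y\to\mathcal S_\C$. A morphism from a smooth projective curve to the nodal cubic factors through $\PP^1$, and so kills $\xi$. Hence Lemma \ref{spec}\ref{null} applies to the class $\alpha_{\mathcal S}\times\xi$ on $\mathcal S\times_R\mathcal E_0$, whose pullback to $Y$ is $\alpha\cup f^*\xi$.
\end{proof}

Now let $A=\bigoplus_{j=1}^k\Z/n_j$ with $n_j\geq2$; for $A=0$ one can take $\PP^3$. For the rest of this section, $N$ is a common multiple of the $n_j$, and
\[ m=2,\qquad b_1=\dots=b_k=0. \]
Then $h_j=r^{2N/n_j}$ and $srs=r^{-1}$, so $\Gamma$ is dihedral of order $4N$.

Put $\bar X=Y/\sigma=(D\times J)/\Gamma$. The reduced fiber of $\bar X\to\PP^1$ over $q_g$ is $F_g=J/\langle g\rangle$. The map $X\to\bar X$ contracts $16$ planes to points of the Kummer surface $F_\iota$, and it is an isomorphism over $X^\circ:=\bar X\setminus F_\iota$. We have
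\[ F_{h_j}=E_j\times E',\qquad E_j=\C/\langle\epsilon_j,\omega\rangle,\qquad E'=\C/\langle\epsilon,2\omega\rangle. \]
Let $\tau_j$ be the class $\epsilon_j\otimes\epsilon\in H_1(E_j)\otimes H_1(E')\subset H_2(F_{h_j})$. We use the same letter for its images in $H_2(X^\circ)$, $H_2(X)$ and $H_2(\bar X)$. We will show that the $\tau_j$ generate the required complement of $H^4_{\alg}(X)$.

\begin{Lem}\label{lower}
We have $n_j\tau_j=0$ in $H_2(X)$. For a suitable choice of $E_0$, $\epsilon$ and $\omega$, a class $\sum l_j\tau_j\in H_2(X)$ is algebraic only if $n_j\mid l_j$ for all $j$.
\end{Lem}
\begin{proof}
The maps $J=\{d\}\times J\to X^\circ$, for $d\in D$ not over $q_\iota$, are all homotopic. For $d=d_{h_j}$, the class of the real torus $(\R\epsilon/\Z N\epsilon)\times(\R\epsilon/\Z\epsilon)\subset J$ maps to $n_j\tau_j$. This torus is stable under $r$, which reverses its orientation. For $d=d_r$ it therefore maps onto a Klein bottle in $F_r$. A Klein bottle has $H_2=0$, so $n_j\tau_j=0$.

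The curve $P=D/\Gamma'$ is the double cover of $\PP^1$ branched at $q_r$ and $q_\iota$. Let $o\in P$ be the point over $q_r$. Let $q_j^+$ be the image of $d_{h_j}$, and let $q_j^-$ be the other point over $q_{h_j}$. The cover $D\to P$ has ramification index $N$ over $o$ and $n_j$ over $q_j^\pm$.

Let $P_i\to P$ be the possibly disconnected $\Z/N$-cover with monodromy $N/n_i$ at $q_i^+$ and $-N/n_i$ at $o$, unramified elsewhere. The normalization $D_i$ of $D\times_PP_i$ is \'etale over $D$, by Abhyankar's lemma. The group $\langle h_i\rangle$ acts faithfully on the fiber of $D_i$ over $d_{h_i}$. At points of $D$ not over $q_i^+$ or $o$, the stabilizers in $\Gamma'$ act trivially on the fibers. In particular $D_i$ is admissible. Let $\alpha_i$ be its class, choose $E_0,\epsilon,\omega$ by Lemma \ref{van} for $D_1,\dots,D_k$, and put $\theta_i=\alpha_i\cup f^*\xi$.

The reduced fiber of $Y\to P$ over $q_j^+$ maps isomorphically to $F_{h_j}$. So $\tau_j=\lambda(\tilde\tau_j)$ for a class $\tilde\tau_j$ carried by this fiber, and $\sigma_*\tilde\tau_j$ is carried by the fiber over $q_j^-$. Among the fibers over the points $q_j^\pm$, the class $\alpha_i$ is nonzero only on the one over $q_i^+$. There it sends the loop $(\epsilon_i,0)$ to an element of order $n_i$ and kills $(0,\epsilon)$, while $f^*\xi$ kills $(\epsilon_i,0)$ and sends $(0,\epsilon)$ to $1$. Thus $\theta_i(\tilde\tau_i)$ has order $n_i$. If $\sum l_j\tau_j$ is algebraic, Lemmas \ref{quot} and \ref{van} give
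\[ 0=\theta_i\Bigl(\sum_jl_j(\tilde\tau_j+\sigma_*\tilde\tau_j)\Bigr)=l_i\,\theta_i(\tilde\tau_i), \]
and so $n_i\mid l_i$.
\end{proof}

It remains to prove that the $\tau_j$ and the algebraic classes generate $H_2(X)$. The map $H_2(X)\to H_2(\bar X)$ is surjective, and its kernel is generated by lines in the exceptional planes. We may therefore work on $\bar X$, where we call a class algebraic if it is a combination of classes of curves. The {\em degree} of a class in $H_2(\bar X)$ is its image in $H_2(\PP^1)=\Z$. Write $\Lambda=H_1(J)$.

\begin{Lem}\label{MV}
The group $H_2(X^\circ)$ is generated by the images of the $H_2(F_g)$ with $g\neq\iota$. Every class of degree zero in $H_2(\bar X)$ comes from $H_2(X^\circ)\oplus H_2(F_\iota)$.
\end{Lem}
\begin{proof}
Retract $\PP^1\setminus\{q_\iota\}$ onto a star whose legs end at the other branch points. This retracts $X^\circ$ onto a union of mapping cylinders of quotient maps $J\to F_g$, for $g\neq\iota$, glued along $J$. We get an exact sequence
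\[ \cdots\to\bigoplus_{g\neq\iota}H_i(J)\xrightarrow{\ \phi_i\ }H_i(J)\oplus\bigoplus_{g\neq\iota}H_i(F_g)\to H_i(X^\circ)\to\bigoplus_{g\neq\iota}H_{i-1}(J)\to\cdots \]
The group $\pi_1(F_g)$ is generated by $\Lambda$ and a lift of $g$. So the kernel of $\Lambda\to H_1(F_g)$ is $(1-g)\Lambda$, which depends only on the linear part of $g$. It equals $2H_1(E)$ for $g=s$, it equals $2H_1(E')$ for $g=r$, and it is zero for $g=h_j$. The sum of these kernels is direct, so $\phi_1$ is injective. This gives the first statement, as $H_2(J)\to H_2(X^\circ)$ factors through $H_2(F_s)$. The sum of the kernels is $2\Lambda$, so $\Lambda/2\Lambda$ injects into $H_1(X^\circ)$.

Now cover $\bar X$ by $X^\circ$ and the preimage of a small disc around $q_\iota$, which retracts onto $F_\iota$. The intersection is homotopy equivalent to the mapping torus of $\iota$, whose $H_1$ is an extension of $\Z$ by $\Lambda/2\Lambda$. The Mayer--Vietoris boundary of a class in $H_2(\bar X)$ maps to its degree in $\Z$ and to zero in $H_1(X^\circ)$. For a class of degree zero, the boundary thus vanishes.
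\end{proof}

\begin{Lem}\label{fibers}
The image of $H_2(J)$ in $H_2(\bar X)$ is algebraic. The image of $H_2(X^\circ)$ is generated by the $\tau_j$ modulo algebraic classes.
\end{Lem}
\begin{proof}
Both $s$ and $r$ act by $-1$ on $dz\wedge dz'$. So $F_s$ and $F_r$ are smooth projective surfaces with $p_g=0$, and $H_2(F_s)$ and $H_2(F_r)$ are algebraic by the Lefschetz $(1,1)$ theorem. All the maps $\{d\}\times J\to\bar X$ are homotopic, and one of them factors through $F_s$. This gives the first statement.

The group $H_2(F_{h_j})$ is generated by $[E_j]$, $[E']$, the subgroup $\omega\otimes H_1(E')$, and the classes $\epsilon_j\otimes2\omega$ and $\tau_j$. The subgroup $\omega\otimes H_1(E')$ comes from $H_2(J)$. The graph of the isogeny $E_j\to E'$, $z\mapsto2z$, has mixed K\"unneth component $\pm(\epsilon_j\otimes2\omega-\omega\otimes2\epsilon_j)$. Hence $\epsilon_j\otimes2\omega$ is algebraic on $\bar X$, and we conclude by Lemma \ref{MV}.
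\end{proof}

\begin{Lem}\label{kummer}
Every class of degree zero in $H_2(\bar X)$ is the sum of an algebraic class and a class from $H_2(X^\circ)$.
\end{Lem}
\begin{proof}
Identify the singular locus $\Pi$ of $\bar X$ with the fixed locus of $\iota$ on $\{d_\iota\}\times J$. It is an affine space of dimension $4$ over $\F_2$. Put $U=\bar X\setminus\Pi$. Each singular point has link $\R\PP^5$, so there is a homomorphism
\[ w:H_2(\bar X)\to H_2(\bar X,U)=\bigoplus_\Pi H_1(\R\PP^5)=\F_2^\Pi. \]
Under Poincar\'e duality $H_2(\bar X)=H_2(\bar X,\Pi)\cong H^4(U,\Z)$, it becomes the restriction map to the groups $H^4(\R\PP^5,\Z)$. Let $Q\subset\F_2^\Pi$ be the space of polynomial functions of degree at most $2$. It has dimension $11$ and is spanned by products of two affine functions. It is orthogonal to the $5$-dimensional space of affine functions, so it is the full orthogonal complement of that space.

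{\em Step 1: $w$ maps $H_2(F_\iota)$ into $Q$, and its kernel on $H_2(F_\iota)$ comes from $H_2(J)$.} The links in $F_\iota$ are linear subspaces $\R\PP^3\subset\R\PP^5$, and this inclusion is an isomorphism on $H_1$. With $F^\circ=F_\iota\setminus\Pi$ we thus have an exact sequence
\[ H_2(F^\circ)\to H_2(F_\iota)\xrightarrow{\ w\ }\F_2^\Pi\to H_1(F^\circ). \]
Take a point of $\Pi$ as the origin of $J$. Then $\pi_1(F^\circ)=\Lambda\rtimes\Z/2$, and the loop around the point $v/2$, for $v\in\Lambda$, has class $(v,1)\in\Lambda/2\Lambda\oplus\Z/2=H_1(F^\circ)$. So the kernel of the last map is $Q$.

Next, $H_2(\Z/2,\Z)=0$, and $H_1(\Z/2,\Lambda)=0$ because $\iota$ acts on $\Lambda=H_1(J\setminus\Pi)$ by $-1$. The spectral sequence of the double cover $J\setminus\Pi\to F^\circ$ shows that $H_2(J\setminus\Pi)\to H_2(F^\circ)$ is surjective. This proves Step 1.

{\em Step 2: every element of $Q$ is $w(a)$ for an algebraic class $a$ of degree zero.} Let $\varphi$ be an affine function on $\Pi$. It corresponds to a character $\Lambda\rtimes\Z/2\to\{\pm1\}$. This gives an $\iota$-linearized $2$-torsion line bundle $L$ on $J$ such that $\iota$ acts on $L_x$ by $(-1)^{\varphi(x)}$ for $x\in\Pi$.

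The isomorphism class of $L$ is $\Gamma$-invariant, since $\Gamma$ acts trivially on $\Lambda/2\Lambda$. The obstruction to descending the line bundle $L_{\C(D)}$ to the generic fiber of $\bar X\to\PP^1$ lies in $Br(\C(\PP^1))$, which is zero by Tsen's theorem. So it descends, and we extend the result to a line bundle $\mathcal L$ on $U$.

The pullback of $\mathcal L$ extends across finitely many points to a $\Gamma$-linearized line bundle on $D\times J$. Its restriction to every fiber over $D$ is isomorphic to $L$. On $\{d_\iota\}\times J$, the two $\iota$-linearizations of $L$ agree up to sign. After twisting by the nontrivial character of $\Gamma/\Gamma'$ if necessary, they agree. Then $c_1(\mathcal L)$ restricts on the link of $x$ to $\varphi(x)\in H^2(\R\PP^5,\Z)=\F_2$.

Let $\varphi',L',\mathcal L'$ be a second such triple. The class $a=c_1(\mathcal L)c_1(\mathcal L')\in H^4(U,\Z)$ is algebraic, and its degree is $(L\cdot L')=0$. The square of the generator of $H^2(\R\PP^5,\Z)$ generates $H^4(\R\PP^5,\Z)$, so $w(a)=\varphi\varphi'$. This proves Step 2.

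Finally, let $z$ have degree zero. As $w$ kills $H_2(X^\circ)$, Lemma \ref{MV} and Step 1 give $w(z)\in Q$. By Step 2 we may subtract an algebraic class of degree zero and assume $w(z)=0$. Lemma \ref{MV} and Step 1 now show that $z$ comes from $H_2(X^\circ)\oplus H_2(J)$. The second summand has algebraic image by Lemma \ref{fibers}.
\end{proof}

We can now finish the proof. The fiber of $X\to\PP^1$ over $q_r$ is the divisor $2N\cdot F_r$, so the degree of every class is divisible by $2N$. If $x\in J$ is fixed by $\iota$, the image of $D\times\{x\}$ is a curve whose degree divides $|\Gamma|/2=2N$. Hence every class in $H_2(\bar X)$ differs from a class of degree zero by an algebraic class. By Lemmas \ref{kummer} and \ref{fibers}, the $\tau_j$ generate $H_2(X)$ modulo algebraic classes. With $E_0$ as in Lemma \ref{lower}, we conclude that
\[ H^4(X,\Z)=H^4_{\alg}(X)\oplus\bigoplus_{j=1}^k(\Z/n_j)\,\tau_j. \]
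This proves Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{var}}
We begin with part \ref{nt}. Apply Construction \ref{cons} with $k=1$, $N=m=n_1=4n$ and $b_1=1$. Let $\beta:\Gamma'\to\Z/N$ be the homomorphism $i'$ of (\ref{form}). It takes the value $N/2$ on the conjugates of $s$. So the torsor $D\times\Z/N$, with $\Gamma'$ acting on the second factor through $2\beta$, is admissible. Its class is $\pm2f^*\eta$, where $\eta\in H^1(E_0,\Z/N)$ is given by $\eta(\epsilon)=0$ and $\eta(\omega)=1$. Choose $E_0$ by Lemma \ref{van}. Since $\eta\cup\xi$ generates $H^2(E_0,\Z/N)$, every algebraic class in $H_2(Y)$ has degree over $E_0$ divisible by $2n$.

On the other hand, the period lattice of the fiber $J/\langle h_1\rangle\subset Y$ contains $(0,\epsilon)$ and $(\epsilon,\omega)$. These vectors span a real torus whose class $z$ has degree $\pm1$ over $E_0$. As $f\circ\sigma=-f$, the class $z+\sigma_*z$ has degree $\pm2$. By Lemma \ref{quot}, $l\lambda(z)$ can be algebraic modulo torsion only if $n\mid l$. Since $Z^4(X)$ is finite, this proves \ref{nt}.

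For parts \ref{Q} and \ref{sc}, we replace the constant curve $E'$ by a pencil. Fix $g\geq1$ and $N\geq2$. The next section provides data of the following kind.

\begin{Ass}\label{ass}
The surface $B$ is an iterated blow-up of $\PP^1\times\PP^1$ at points. It carries an involution $\sigma$ and a surjection $v:B\to\PP^1$ with connected fibers such that $v\circ\sigma=-v$. All of these are defined over $\Q$, and:
\begin{enumerate}[label=(\roman*)]
\item\label{B1} $\sigma$ acts trivially on $CH^*(B)$, and its fixed curves are rational;
\item\label{B2} $v$ has a $\sigma$-stable section, and $v^{-1}(\infty)$ is simply connected;
\item\label{B3} there is a projective morphism $\mathcal B\to\PP^1_\Z$, flat over $\mathbb A^1_\Z$, with an involution $\sigma$ covering $v\mapsto-v$, and an equivariant morphism $B\to\mathcal B_\Q$ over $\PP^1$ that is bijective on all but finitely many complex fibers;
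\item\label{B4} for $p$ large, the fiber $C_0$ of $\mathcal B$ over $0\in\PP^1(\kappa)$ is an integral rational curve, $H^1(C_0,\Z/N)\cong(\Z/N)^g$, and $\sigma$ acts on this group by $-1$.
\end{enumerate}
\end{Ass}

\begin{Cons}\label{cons2}
We give new meanings to the letters $D,E,Y,X$. Let $\Sigma=-\Sigma$ be a finite nonempty subset of $\overline\Q^\times$. Let $E$ be an elliptic curve over $\overline\Q$, and let $a_c:\mu_N\to E$, for $c\in\Sigma$, be injective homomorphisms with $a_{-c}=-a_c$.

In the projective space with coordinates $(w_c)_{c\in\Sigma}$, consider the line $u\mapsto[u-c]_{c\in\Sigma}$. Let $D$ be its preimage under $[w_c]\mapsto[w_c^N]$. This is a smooth curve, and $u:D\to\PP^1$ is a Galois cover with group $M=\mu_N^\Sigma/\mu_N$. It is branched over $\Sigma$, and the inertia group at $c$ is the $c$-th factor. These groups generate $M$, so $D$ is connected.

Let $M$ act on $E$ by translations through $\rho((\zeta_c))=\sum a_c(\zeta_c)$. The action on $D\times E$ is free, so $S=(D\times E)/M$ is a smooth surface. The map $u:S\to\PP^1$ has reduced fiber $E_c=E/a_c(\mu_N)$ over $c\in\Sigma$. Its other fibers are copies of $E$, over which the torsor $D\times E\to S$ is trivial. The involution $([w_c],e)\mapsto([w_{-c}],-e)$ normalizes $M$. It induces an involution $\sigma$ of $S$ with $u\circ\sigma=-u$, which has four fixed points over $0$ and four over $\infty$.

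Choose a large prime $p$. We require that $S$, the map $u$, the $M$-torsor and its trivialization over $u=\infty$ spread out to a projective $R$-scheme $\mathcal S$, that $\Sigma\subset R$, and that \ref{B4} holds. We also require that the fibers $C_c=v^{-1}(pc)$, for $c\in\Sigma$, be smooth and map bijectively to the fibers of $\mathcal B$. Set
\[ W=\{v=pu\}\subset B\times D,\qquad Y=\{v=pu\}\subset B\times S. \]
Over each point of $\PP^1$ one of the two factors is smooth, so $W$ and $Y$ are smooth. They are connected, $W/M=B$, and $Y=(W\times E)/M$. By \ref{B1}, the diagonal involution $\sigma$ of $Y$ fixes only points and rational curves. Let $X=\tilde Y/\sigma$ as in Lemma \ref{quot}.
\end{Cons}

\begin{Lem}
$X$ is Chow-trivial.
\end{Lem}
\begin{proof}
Lemma \ref{transl} gives $\sigma$-equivariant isomorphisms
\[ CH^*(Y)_\Q=CH^*(W\times E)^M_\Q\cong CH^*(B\times E)_\Q=CH^*(B)_\Q\otimes CH^*(E)_\Q. \]
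By \ref{B1}, the invariant part is $CH^*(B)_\Q\otimes CH^*(E/{\pm1})_\Q$, which is finite-dimensional.
\end{proof}

\begin{Lem}\label{pi1}
The fundamental group of a smooth fiber of $W\to D$ maps trivially to $\pi_1(W)$. If $|\Sigma|=2$, then $X$ is simply connected.
\end{Lem}
\begin{proof}
By \ref{B2}, the fiber over a point of $D$ with $u=\infty$ is simply connected. It is a deformation retract of a neighborhood, and any smooth fiber can be moved into that neighborhood. This gives the first statement.

Suppose $|\Sigma|=2$, so that $D=\PP^1$. The section of $v$ pulls back to a section $\Delta\cong\PP^1$ of $W\to D$, stable under $M$ and $\sigma$. Let $W^\circ$ be the union of the smooth fibers. The group $\pi_1(W^\circ)$ surjects onto $\pi_1(W)$, and it is generated by loops in a fiber and loops in $\Delta$. So $W$ is simply connected, and the universal cover of $Y$ is $W\times\C$.

The universal cover $\hat Y$ of $\tilde Y$ is the corresponding blow-up of $W\times\C$. We have $X=\hat Y/G$, where $G$ is generated by the lifts of $\sigma$. Each lift acts on $W$ by an element of $M\sigma$, which has a fixed point on $\Delta$, and on $\C$ by a map $z\mapsto-z+z_0$. It therefore has a fixed point on $W\times\C$. The fiber of $\hat Y$ over that point is a projective space, so it has a fixed point on $\hat Y$ too. By Armstrong's theorem \cite{Ar}, $\pi_1(\hat Y/G)$ is the quotient of $G$ by the subgroup generated by the elements with fixed points. So it is trivial.
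\end{proof}

\begin{Lem}\label{psi}
Put $e=2$ if $|\Sigma|=2$, and $e=1$ otherwise. There is a homomorphism $\psi:(\Z/N)^g\to H_2(X)$ such that $\psi(x)$ is algebraic only if $ex=0$.
\end{Lem}
\begin{proof}
Fix $c\in\Sigma$. Let $c'=-c$ if $|\Sigma|=2$, and choose $c'\in\Sigma\setminus\{\pm c\}$ otherwise. The character $\zeta_c/\zeta_{c'}$ of $M$, with values in $\mu_N\cong\Z/N$, defines a class $\alpha\in H^1(\mathcal S,\Z/N)$. Choose $\gamma\in H_1(E_c)$ with $\alpha(\gamma)=1$. Since $\sigma$ exchanges the factors of $M$ indexed by $c$ and $-c$, we have $\alpha(\sigma_*\gamma)=1-e$.

For $\delta\in H_1(C_c)$, let $\tau_\delta\in H_2(Y)$ be the class $\delta\times\gamma$ carried by $C_c\times E_c$. The loop $N\gamma$ lifts to a loop $\gamma'$ in $E$. So $N\tau_\delta$ is the image of $\delta\times\gamma'\in H_2(W\times E)$, where $C_c$ is viewed as a smooth fiber of $W\to D$. By Lemma \ref{pi1}, $N\tau_\delta=0$.

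Let $\mathcal Y\subset\mathcal B_R\times_R\mathcal S$ be defined by the bihomogeneous form of the equation $v=pu$. There is a morphism $Y\to\mathcal Y_\C$. As a set,
\[ \mathcal Y_\kappa=(C_0\times\mathcal S_\kappa)\cup(\mathcal B_\kappa\times\mathcal S_{\kappa,\infty}), \]
where $\mathcal S_{\kappa,\infty}$ is the fiber over $u=\infty$. The two pieces meet in $C_0\times\mathcal S_{\kappa,\infty}$.

Let $\xi\in H^1(C_0,\Z/N)$. The class $\xi\times\alpha$ on the first piece vanishes on the intersection, because $\alpha$ is trivial on $\mathcal S_{\kappa,\infty}$. By the Mayer--Vietoris sequence for a closed cover, some
\[ \theta\in H^2(\mathcal Y_\kappa,\Z/N)=H^2(\mathcal Y,\Z/N) \]
restricts to $\xi\times\alpha$ on the first piece and to $0$ on the second. Since $C_0$ is rational, $\xi$ dies on every smooth projective curve mapping to $C_0$. By Lemma \ref{spec}\ref{null}, $\theta$ vanishes on the algebraic classes in $H_2(Y)$.

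For $b=\pm c$, let $\mathcal C_b$ and $\mathcal S_b$ be the fibers of $\mathcal B$ and $\mathcal S$ over the $R$-points $v=pb$ and $u=b$. The special fiber of $\mathcal C_b$ is $C_0$. So $\xi$ extends uniquely to $\mathcal C_b$ and gives a class $\xi_b\in H^1(C_b,\Z/N)$. By \ref{B4}, $\sigma^*\xi_{-c}=-\xi_c$. The special fiber of $\mathcal C_b\times_R\mathcal S_b\subset\mathcal Y$ lies in the first piece. By proper base change, $\theta$ therefore restricts to $\xi_b\times\alpha$ on $C_b\times E_b$. Up to a common sign, we obtain
\[ \theta(\tau_\delta+\sigma_*\tau_\delta)=\xi_c(\delta)\alpha(\gamma)+\xi_{-c}(\sigma_*\delta)\alpha(\sigma_*\gamma)=e\,\xi_c(\delta). \]
By Lemma \ref{quot}, if $\lambda(\tau_\delta)$ is algebraic, then $e\,\xi_c(\delta)=0$ for all $\xi$.

The map $\xi\mapsto\xi_c$ is injective by \ref{B3} and Lemma \ref{spec}\ref{inj}. Dually, there are $\delta_1,\dots,\delta_g\in H_1(C_c)$ that are dual to a basis of $H^1(C_0,\Z/N)$. We set $\psi(x)=\sum x_i\lambda(\tau_{\delta_i})$.
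\end{proof}

To prove \ref{Q}, embed $A$ in $(\Z/N)^g$ and take $E$ over $\Q$. Let $L\neq\Q$ be a Galois number field containing $\mu_N$ and the coordinates of $E[N]$. Choose an injection $a:\mu_N\to E(L)$ and a generator $c_0$ of a normal basis of $L$. Put
\[ \Sigma=\{\pm\gamma c_0:\gamma\in Gal(L/\Q)\},\qquad a_{\pm\gamma c_0}=\pm\,\gamma\circ a\circ\gamma^{-1}. \]
Let $Gal(L/\Q)$ act semilinearly on $D$, permuting the coordinates $w_c$ as it permutes $\Sigma$. This action is compatible with $u$, $\sigma$, $M$ and $\rho$. As $S$ is projective, $(S,u,\sigma)$ descends to $\Q$, and hence so does $X$. Here $|\Sigma|>2$, so Lemma \ref{psi} shows that $\psi$ is injective and that its image contains no nonzero algebraic class.

To prove \ref{sc}, let $l$ be the exponent of $A$, embed $A$ in $(\Z/l)^g$, and take $N=2l$ and $\Sigma=\{\pm1\}$. Then $X$ is simply connected by Lemma \ref{pi1}. By Lemma \ref{psi}, the image of $\psi$ in $Z^4(X)$ has $(\Z/l)^g$ as a quotient, and hence also as a subgroup. The threefold $X$ is defined over any field of definition of $E$ and $a_1$. If $l\leq6$, some elliptic curve over $\Q$ has a rational point of order $N$ (see \cite{Ma}). Its quotient $E$ by this point contains $\mu_N$ over $\Q$, as the kernel of the dual isogeny. Granting Assumption \ref{ass}, this proves Theorem \ref{var}.\qed

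\section{An explicit pencil}
Put $F(x)=x\prod_{i=1}^g(x-i)^2$. On $\PP^1\times\PP^1$ with coordinates $(x,z)$, consider
\[ v=z-\frac{F(x)}{z},\qquad\sigma(x,z)=(x,-z). \]
Let $B$ be obtained by successively blowing up the base points of the pencil $v$. Let $\mathcal B\subset(\PP^1_\Z)^3$ be the hypersurface
\begin{equation}\label{pencil}
v_0\bigl(z_1^2x_0^{2g+1}-z_0^2F(x_1,x_0)\bigr)=v_1z_0z_1x_0^{2g+1},
\end{equation}
where $x=x_1/x_0$, $z=z_1/z_0$, $v=v_1/v_0$, and $F$ is homogenized.

\begin{Lem}
These data satisfy Assumption \ref{ass}.
\end{Lem}
\begin{proof}
For $v\neq\infty$, the affine part of the curve (\ref{pencil}) is $(2z-v)^2=v^2+4F(x)$. It is irreducible because $F$ has odd degree, and it is smooth for all but finitely many $v$. The only other point of the curve is $(\infty,\infty)$. There the equation says that $z_0^2$ is a unit times $x_0^{2g+1}$, so the curve is unibranch. Thus $v:B\to\PP^1$ has connected fibers, and a general fiber maps bijectively to the curve (\ref{pencil}). The equation does not vanish identically over any point of $\mathbb A^1_\Z$, which gives flatness. This proves \ref{B3}.

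The base points on $\PP^1\times\PP^1$ are $(0,0),(1,0),\dots,(g,0)$ and $(\infty,\infty)$. They are rational and fixed by $\sigma$, and a general member of the pencil is unibranch at each of them. So at every stage of the resolution there is at most one base point above each of them, and it is again rational and fixed by $\sigma$. Hence $B$ is defined over $\Q$, and $\sigma$ lifts to $B$ and preserves each exceptional curve. The fixed curves of $\sigma$ are exceptional curves or strict transforms of $z=0$ and $z=\infty$. This proves \ref{B1}.

The preimage of $(\infty,\infty)$ in $B$ meets a general fiber in exactly one point. So exactly one of its components dominates $\PP^1$, and that component is a $\sigma$-stable section. The fiber $v^{-1}(\infty)$ lies in the total transform of the chain $\{z=0\}\cup\{x=\infty\}\cup\{z=\infty\}$. This transform is a tree of smooth rational curves with normal crossings. The fiber is connected, so it is simply connected. This proves \ref{B2}.

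Finally, let $p>g$ be odd. The curve $C_0$ is integral, with affine equation $z^2=F(x)$ and normalization
\[ \PP^1\to C_0,\qquad t\mapsto\Bigl(t^2,\ t\prod_{i=1}^g(t^2-i)\Bigr). \]
This map is bijective except that it identifies the $g$ pairs $\pm\sqrt i$. So $H^1(C_0,\Z/N)$ is the direct sum of one copy of $\Z/N$ for each node. The involution $\sigma$ is $t\mapsto-t$. It exchanges the two branches at each node, and hence acts by $-1$. This proves \ref{B4}.
\end{proof}

\section{A remark on the proof of Theorem \ref{main}}
Passing from $Y$ to its quotient by $\sigma$ can cost a factor of $2$, as it does in Lemma \ref{psi} when $|\Sigma|=2$. In Theorem \ref{main} this loss is avoided by giving $r$ the order $2N$. The fiber $F_r$ adds nothing to the defect, since $p_g(F_r)=0$, but its multiplicity is used twice. It allows the cover $P_i\to P$ to ramify at $o$, so that $\theta_i$ sees $\tilde\tau_i$ and not $\sigma_*\tilde\tau_i$. It also makes the least positive degree of a homology class equal to the degree of an evident curve.

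Both of our constructions single out a cyclic subgroup of order $N$ on an elliptic curve. By Mazur's theorem \cite{Ma}, such a subgroup can be defined over $\Q$ for only finitely many $N$. In Theorem \ref{var}\ref{Q} we got around this by using all its Galois conjugates, at the price of additional multiple fibers. The exact computation of the defect and the proof of simple connectedness do not cover that situation. This is why those two results are stated over number fields for general $A$.

\end{document}
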